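\documentclass{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usepackage{xspace}
\usepackage{thm-restate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\NP}{\textsf{NP}\xspace}
\newcommand{\col}[1]{{#1}-\textsc{Coloring}\xspace}
\newcommand{\lcol}[1]{\textsc{List} {#1}-\textsc{Coloring}\xspace}

\newcommand{\icon}[2]{\mbox{\tikz[x=2.2mm,y=2.2mm,baseline=-0.3ex]{%
  \foreach \p in {#1} {\fill (\p,0) circle (0.8pt);}
  \foreach \s/\t in {#2} {\draw (\s,0) to[bend left=60] (\t,0);}}}}
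\DeclareRobustCommand{\fork}{\icon{0,1,2}{0/1,0/2}}
\DeclareRobustCommand{\abab}{\icon{0,1,2,3}{0/2,1/3}}
\DeclareRobustCommand{\abba}{\icon{0,1,2,3}{0/3,1/2}}
\DeclareRobustCommand{\kfork}[1]{\ensuremath{{}_{(#1)}\fork}}
\DeclareRobustCommand{\kforkl}[2]{\ensuremath{{}_{(#1)}\fork_{(#2)}}}
\DeclareRobustCommand{\ababk}{\ensuremath{\abab^{(k)}}}

\title{Short proofs for list coloring in hereditary classes of ordered graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{List} $q$-\textsc{Coloring} asks for a proper coloring of a graph in which each vertex gets a color from its own prescribed subset of $\{1,\ldots,q\}$.
Bieliński, Dębski, Piecyk, Rzążewski, and Żuchowski [arXiv 2026] completed the classification of this problem in ordered graphs with one forbidden induced subgraph: every case is solvable in (quasi)polynomial time or \NP-hard.

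Most of their proof is devoted to two algorithms, and we give simpler proofs for both.
The polynomial-time algorithm, for an excluded fork preceded by isolated vertices, follows from one induction that looks only at the first vertex of the graph.
The quasipolynomial-time algorithm, for three colors and an excluded pair of crossing edges with isolated vertices, becomes a binary search.
Its running time improves from $n^{\Oh(\log^4 n)}$ to $n^{\Oh(\log^3 n)}$.
We also include the two short hardness reductions that finish the dichotomy.
\end{abstract}

\section{Introduction}

An instance of \lcol{$q$} consists of a graph $G$ and a list $L(v)\subseteq[q]=\{1,\ldots,q\}$ for each vertex $v$.
The question is whether $G$ has a proper coloring that gives every vertex a color from its list.
The problem has been studied extensively in graphs with a forbidden induced subgraph; see, e.g.,~\cite{CHS,GLMN,PPR}.

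Hajebi, Li, and Spirkl~\cite{HLS} moved this study to \emph{ordered graphs}, whose vertex set carries a linear order $\prec$.
Such a graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to the ordered graph $H$ by an order-preserving map.
Piecyk and Rzążewski~\cite{PR} treated more than three colors, and the last cases were settled by Bieliński, Dębski, Piecyk, Rzążewski, and Żuchowski~\cite{BDPRZ}.
The purpose of this paper is to simplify that last step.

As in~\cite{BDPRZ,PR}, we depict small ordered graphs by icons.
The \emph{fork} \fork{} has vertices $a\prec b\prec c$ and edges $ab,ac$.
The graph \kforkl{k}{\ell} is a fork with $k$ isolated vertices before it and $\ell$ after it; we omit the right index when $\ell=0$.
On four vertices $a\prec b\prec c\prec d$, the graph \abab{} has edges $ac,bd$, and the graph \abba{} has edges $ad,bc$.
Finally, \ababk{} is \abab{} with $k$ isolated vertices inserted in each of its five \emph{gaps}: before $a$, between each two consecutive vertices, and after $d$.
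Reversing the order of $H$ does not affect the complexity, so we identify $H$ with its mirror image in the classification below.

\begin{theorem}[The dichotomy~\cite{BDPRZ}]\label{thm:dichotomy}
Fix $q\geq 3$ and an ordered graph $H$. In $H$-free ordered graphs, \lcol{$q$} is
\begin{enumerate}[(a)]
\item solvable in polynomial time if $H$ has at most one edge, or $H=\kfork{k}$, or $q=3$ and $H=\kforkl{k}{\ell}$, where $k,\ell\geq 0$;
\item solvable in quasipolynomial time if $q=3$ and $H$ is \abab{} with any isolated vertices added;
\item \NP-hard otherwise.
\end{enumerate}
\end{theorem}

The following parts of Theorem~\ref{thm:dichotomy} predate~\cite{BDPRZ}. They are used there as known results, and we do the same.
\begin{enumerate}[(K1)]
\item \lcol{$3$} is solvable in polynomial time if $H$ has at most one edge or $H=\kforkl{k}{\ell}$.
It is \NP-hard for all other $H$, except possibly when $H$ is \abab{} with isolated vertices added or $H$ contains an induced \abba~\cite{HLS}.
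\item For every $q$, \lcol{$q$} is solvable in polynomial time if $H$ has at most one edge.
\lcol{$4$} is \NP-hard for $H=\kforkl{0}{1}$~\cite{PR}.
\end{enumerate}

\subparagraph{The two algorithms.}
The first algorithm of~\cite{BDPRZ} handles the fork. Before it, the result for $k\geq 1$ was known only for $q\leq 4$~\cite{HLS,PR}.

\begin{restatable}{theorem}{thmfork}\label{thm:fork}
Let $k\geq 0$ and $q\geq 1$ be fixed. There is a polynomial-time algorithm for \lcol{$q$} in \kfork{k}-free ordered graphs.
\end{restatable}

We keep the outline of~\cite{BDPRZ}: guess the first $k$ vertices of every color, as already done in~\cite{PR}, and show that the edges that still matter form a graph of bounded treewidth.
The difficulty lies in the treewidth bound.
In~\cite[Lemma~3.3]{BDPRZ} it is proved by induction on the number of fork-free sets that cover the graph.
Each step finds two sets with a large early overlap, extracts an independent set from the overlap, cuts the graph into a prefix, a separator, and a suffix, and merges the two sets on the suffix.
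We avoid these constructions by considering all unions of the sets at once and measuring how far each union is from being fork-free.
Then the first vertex is simplicial, or deleting its small neighborhood lowers the measure.

The second algorithm handles crossing edges. The bound proved in~\cite{BDPRZ} is $n^{\Oh(\log^4 n)}$.

\begin{restatable}{theorem}{thmabab}\label{thm:abab}
Let $k\geq 0$ be fixed. There is an algorithm for \lcol{$3$} in \ababk-free ordered graphs with $n$ vertices that runs in time $n^{\Oh(\log^3 n)}$.
\end{restatable}

Both proofs use branching to destroy one of two families of edges that cross each other.
This tool is due to~\cite[Lemma~4.1]{BDPRZ} and builds on~\cite{BR,PPR}; we prove the version we need directly.
In~\cite{BDPRZ} the tool drives a recursion that splits one link of a cyclic \emph{chain}, which in turn drives a recursion that produces three empty links.
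We need neither chains nor this second recursion.
We use the halving scheme that E~S, Ganian, Lokshtanov, and Surianarayanan~\cite{EGLS} designed for circle graphs, and observe that it still works when the chords are the \emph{edges} of the graph instead of its vertices.
This also saves a logarithm in the exponent.
By~\cite[Theorem~1.2]{BDPRZ}, the improved bound carries over to outerstring graphs given with a representation.

\subparagraph{Completing the dichotomy.}
Two hardness results remain. Their proofs in~\cite{BDPRZ} are already short, and we follow them with minor shortcuts.

\begin{restatable}{theorem}{thmababhard}\label{thm:ababhard}
In \abab-free ordered graphs, \col{$q$} is \NP-hard for each fixed $q\geq 4$.
\end{restatable}

\begin{restatable}{theorem}{thmabbahard}\label{thm:abbahard}
In \abba-free ordered graphs, \lcol{$3$} is \NP-hard.
\end{restatable}

Theorem~\ref{thm:dichotomy} now follows.
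Part~(a) is given by (K1), (K2), and Theorem~\ref{thm:fork}.
Part~(b) is given by Theorem~\ref{thm:abab}, as $H$ is an induced subgraph of \ababk{} for some $k$.
For~(c), note that hardness persists when $q$ grows or $H$ is replaced by an induced supergraph.
So (K1) leaves three cases: $H$ contains \abba; or $q\geq4$ and $H$ contains \abab; or $q\geq 4$ and $H$ contains \kforkl{0}{1}.
They are covered by Theorem~\ref{thm:abbahard}, Theorem~\ref{thm:ababhard}, and (K2), respectively.

None of our proofs invokes a statement from~\cite{BDPRZ}.
We do not discuss the subexponential and promise algorithms of that paper, which are not part of the dichotomy.

\section{Preliminaries}

\paragraph{Graph theory.}
We write $N_G[v]$, or just $N[v]$, for the closed neighborhood of $v$, and $E(A,B)$ for the set of edges between disjoint sets $A$ and $B$.
A \emph{segment} of an ordered graph is a possibly empty set of consecutive vertices.
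An \emph{arc} is a segment or the complement of a segment, that is, a set that is consecutive once the order is closed into a cycle.

We need the following textbook properties of treewidth; see~\cite{Cygan}, and~\cite{Bod,JS} for the last one.

\begin{proposition}\label{prop:tw}
Treewidth does not increase under taking subgraphs. Moreover:
\begin{enumerate}[(1)]
\item $\tw(F)\leq \tw(F-Z)+|Z|$ for every graph $F$ and every $Z\subseteq V(F)$;
\item if $N_F[v]$ is a clique of $F$, then $\tw(F)\leq\max(|N_F[v]|-1,\tw(F-v))$;
\item for fixed $q$ and $w$, \lcol{$q$} is solvable in time $n^{\Oh(1)}$ in $n$-vertex graphs of treewidth at most $w$.
\end{enumerate}
\end{proposition}

\paragraph{List Coloring.}
A \emph{subinstance} of $(G,L)$ arises by deleting vertices and shrinking lists.
A family of subinstances is \emph{equivalent} to $(G,L)$ if it contains a yes-instance exactly when $(G,L)$ is a yes-instance.
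When we pass to a subinstance, sets of vertices keep their names and lose the deleted vertices.

\paragraph{Reduction rules.}
To \emph{reduce} an instance, apply the following rules for as long as possible.
\begin{enumerate}[(R1)]
\item If some list is empty, discard the instance.
\item If $L(v)=\{c\}$, delete $c$ from the lists of the neighbors of $v$, and then delete $v$.
\end{enumerate}
This takes polynomial time and does not change the answer.
All lists of a reduced instance have at least two colors.

\section[Excluding a fork preceded by isolated vertices]{Excluding \kfork{k}}

For a set $X$ of vertices of an ordered graph $G$, let
\[
h(X)=\min\{j\geq 0 \mid G[X] \text{ is \kfork{j}-free}\}.
\]
We call $X$ \emph{fork-free} if $h(X)=0$.
The function $h$ does not increase when we pass to a subset, and it is at most $k$ if $G$ is \kfork{k}-free.

\begin{lemma}\label{lem:first}
Let $v$ be the first vertex of a set $X$.
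If $h(X)=0$, then $X\cap N[v]$ is a clique.
If $h(X)>0$, then $h(X\setminus N[v])<h(X)$.
\end{lemma}
\begin{proof}
Two nonadjacent neighbors of $v$ in $X$ would form a fork with $v$, which gives the first claim.
For the second, adding $v$ to an induced \kfork{h(X)-1} in $X\setminus N[v]$ would give an induced \kfork{h(X)} in $X$.
\end{proof}

The next lemma carries the proof.

\begin{lemma}\label{lem:tw}
Let $G$ be an ordered graph with clique number at most $q$, and let $X_1,\ldots,X_q$ be fork-free sets that cover $V(G)$.
For $S\subseteq[q]$ put $X_S=\bigcup_{i\in S}X_i$.
Let $F$ be the union of the graphs $G[X_S]$ over all $S$ such that $X_S$ is fork-free. Then
\[
\tw(F)\leq q-1+q^2\,\Phi,\qquad\text{where}\quad \Phi=\sum_{S\subseteq[q]}h(X_S).
\]
\end{lemma}
\begin{proof}
We use induction on $|V(G)|$; the empty graph is trivial.
For a nonempty set $Z\subseteq V(G)$, define $F_Z$ and $\Phi_Z$ in the same way from $G-Z$ and the sets $X_i\setminus Z$.
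Deleting $Z$ increases no value $h(X_S)$, so $\Phi_Z\leq\Phi$ and $F-Z$ is a subgraph of $F_Z$.
By induction,
\begin{equation}\label{eq:ind}
\tw(F-Z)\leq q-1+q^2\,\Phi_Z.
\end{equation}

Let $v$ be the first vertex of $G$, and let $T$ be the union of all $S\subseteq[q]$ such that $X_S$ is fork-free and contains $v$.
Then $v\in X_T$, and the definition of $F$ gives
\[
N_F[v]=X_T\cap N_G[v].
\]
Since $|T|\leq q$, at most $q$ of these sets $S$ suffice to cover $T$.
By Lemma~\ref{lem:first}, each of them contributes a clique of $G$ to $N_F[v]$. Hence $|N_F[v]|\leq q^2$.

If $h(X_T)=0$, then $G[X_T]$ is a subgraph of $F$.
By Lemma~\ref{lem:first}, $N_F[v]$ is then a clique of $F$, and it has at most $q$ vertices.
We finish by Proposition~\ref{prop:tw}(2) and~\eqref{eq:ind} with $Z=\{v\}$.

If $h(X_T)>0$, take $Z=N_F[v]$.
Then $X_T\setminus Z=X_T\setminus N_G[v]$, so $\Phi_Z\leq\Phi-1$ by Lemma~\ref{lem:first}.
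As $|Z|\leq q^2$, we finish by Proposition~\ref{prop:tw}(1) and~\eqref{eq:ind}.
\end{proof}

It remains to place each color class in a fork-free set.
We phrase the guessing step in the style of the amiable families of~\cite{GLMN}.

\thmfork*
\begin{proof}
Let $(G,L)$ be an instance with $n$ vertices. Reject it if $G$ has a clique on $q+1$ vertices.
For an independent set $Y$ with $|Y|\leq k$, define
\[
X(Y)=
\begin{cases}
Y & \text{if } |Y|<k,\\
Y\cup\{v \mid v \text{ follows all of } Y \text{ and has no neighbor in } Y\} & \text{if } |Y|=k.
\end{cases}
\]
This set is fork-free: a fork in it would avoid $Y$, and would form an induced \kfork{k} together with $Y$.
Also, every independent set $I$ is contained in $X(Y)$, where $Y$ consists of the first $\min(k,|I|)$ vertices of $I$.

Enumerate the $\Oh(n^{kq})$ tuples $(X_1,\ldots,X_q)$ of sets of the form $X(Y)$ that cover $V(G)$.
For each tuple put $L'(v)=\{i\in L(v)\mid v\in X_i\}$.
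Color classes are independent, so $(G,L)$ is a yes-instance if and only if one of the instances $(G,L')$ is.

Fix a tuple and compute the graph $F$ of Lemma~\ref{lem:tw}.
It contains every $G[X_i]$, so the ends of an edge of $G$ that is missing from $F$ have disjoint lists in $L'$.
Thus $(F,L')$ and $(G,L')$ have the same solutions.
Since $\Phi\leq k2^q$, the treewidth of $F$ is bounded by a constant, and Proposition~\ref{prop:tw}(3) solves $(F,L')$.
\end{proof}

\begin{remark}
Our treewidth bound is exponential in $q$, which affects only the constant factor in the running time.
One extra rule gives the bound $\Oh(kq^3)$ for the graph $\bigcup_i G[X_i]$, compared with $\Oh(kq^4)$ in~\cite{BDPRZ}.
Whenever two of the sets have a fork-free union, replace them by that union; this only adds edges.
If there is no such pair, consider the first vertex $v$.
If it lies in only one set, delete it using Proposition~\ref{prop:tw}(2).
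If $v\in X_i\cap X_j$ with $i\neq j$, delete the at most $2q$ vertices of $(X_i\cup X_j)\cap N_G[v]$, which lowers $h(X_i\cup X_j)$.
Fewer than $2q$ sets ever appear, and each pair of them is used in the last step at most $k$ times.
So this step deletes $\Oh(kq^3)$ vertices in total.
\end{remark}

\section[Excluding two crossing edges or their extensions]{Excluding \abab{} or its extensions}

\subsection{Algorithm}

A \emph{split} of an ordered graph is a partition $(A,B,C,D)$ of its vertices into four possibly empty arcs that appear in this cyclic order.
A cyclic shift of a split is a split, and so is its restriction to an induced subgraph.
Every edge of $E(A,C)$ crosses every edge of $E(B,D)$.
We say that a vertex $v$ \emph{touches} an edge if the edge has an end in $N[v]$.

\paragraph{Removing one of two crossing families.}
The next two lemmas are a cyclic version of~\cite[Lemma~4.1]{BDPRZ}.
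Fix $k$, and put $m=100k+1$ and $\eps=1/(4m)$.

\begin{lemma}\label{lem:heavy}
Let $(A,B,C,D)$ be a split of an \ababk-free graph, and suppose that $X=E(A,C)$ and $Y=E(B,D)$ are nonempty.
Then some vertex touches at least $\eps|X|$ edges of $X$ or at least $\eps|Y|$ edges of $Y$.
\end{lemma}
\begin{proof}
Suppose not. Then any set of at most $4m$ vertices leaves some edge of $X$ and some edge of $Y$ untouched.
So we can greedily build an induced matching $M$ with $m$ edges from $X$ and $m$ edges from $Y$.

At most one of the four arcs wraps around the end of the order, so the arcs cut the order into at most five segments.
In each segment, mark the first $10k$ and the last $10k$ vertices of $M$, or all of them if there are fewer.
This marks at most $100k<m$ vertices.
Hence $M$ has edges $ac\in X$ and $bd\in Y$ with no marked end, and $\{a,b,c,d\}$ induces \abab.

The vertices $a,b,c,d$ lie in different segments, and each has $10k$ marked vertices on either side of it within its segment.
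Thus each of the five gaps contains at least $10k$ marked vertices, none of them adjacent to $a,b,c,d$.
Pick $k$ marked vertices from each gap, one at a time, keeping the picked set independent.
Each pick rules out only itself and its partner in $M$, so fewer than $10k$ vertices are ruled out before any pick.
The result is an induced \ababk, a contradiction.
\end{proof}

\begin{lemma}\label{lem:clean}
Let $(G,L)$ be an $n$-vertex instance of \lcol{$3$}, where $G$ is \ababk-free, and let $(A,B,C,D)$ be a split of $G$.
In time $n^{\Oh(\log n)}$ we can compute an equivalent family of subinstances, each of which has $E(A,C)=\emptyset$ or $E(B,D)=\emptyset$.
\end{lemma}
\begin{proof}
We proceed recursively. Reduce the current instance, and let $X=E(A,C)$ and $Y=E(B,D)$.
If one of these sets is empty, output the instance.
Otherwise take a vertex $v$ from Lemma~\ref{lem:heavy}; by symmetry, say that it touches at least $\eps|X|$ edges of $X$.
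In a reduced instance with three colors, every two lists intersect.
So there is a color $c\in L(v)$ such that at least $\eps|X|/3$ edges of $X$ have an end in $N[v]$ whose list contains $c$.
Recurse on two instances: a \emph{success}, where $L(v)$ becomes $\{c\}$, and a \emph{failure}, where $c$ is deleted from $L(v)$.
The output is clearly equivalent to $(G,L)$.

Let $w(X)=\sum_{xy\in X}(|L(x)|+|L(y)|)\leq 6|X|$, and define $w(Y)$ likewise.
These weights never increase, and at every branching node they are between $1$ and $3n^2$.
After a success and the following reduction, each of the edges counted above has disappeared or has lost a color at one end.
So $w(X)$ drops by at least $\eps|X|/3\geq\eps\, w(X)/18$.
Consequently, every path from the root of the recursion tree contains $\Oh(\log n)$ successes.
Its length is at most $3n$, because both branches shrink a list.
A node is determined by its depth and the positions of the successes on the path leading to it, so there are $n^{\Oh(\log n)}$ nodes.
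Each takes polynomial time.
\end{proof}

\paragraph{Halving.}
Following~\cite{EGLS}, we now grow two arcs with no edges between them until they cover almost the whole graph.

\thmabab*
\begin{proof}
Use brute force if $n<4$.
Otherwise perform the three steps below.
Whenever an instance is replaced by an equivalent family, we continue with each member separately.

\medskip\noindent\textbf{Step 1.}
Take a split $(A,B,C,D)$ into four segments with at least $\lfloor n/4\rfloor$ vertices each, and apply Lemma~\ref{lem:clean}.
After a cyclic shift of the names, we have $E(A,C)=\emptyset$. We will keep this as an invariant.

\medskip\noindent\textbf{Step 2.}
While $|B|\geq2$, cut $B$ into two arcs $B_1,B_2$ of size at most $\lceil |B|/2\rceil$, with $B_1$ on the side of $A$.
Apply Lemma~\ref{lem:clean} to the split $(A,B_1,B_2,C\cup D)$.
\begin{itemize}
\item If $E(A,B_2)=\emptyset$, continue with the split $(A,\ B_1,\ B_2\cup C,\ D)$.
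\item Otherwise $E(B_1,C\cup D)=\emptyset$; continue with the split $(A\cup B_1,\ B_2,\ C,\ D)$.
\end{itemize}
Both choices preserve the invariant and halve $B$.
Once $|B|\leq 1$, treat $D$ in the same way, using the shifted split $(C,D,A,B)$.

\medskip\noindent\textbf{Step 3.}
Now $|B\cup D|\leq2$.
Try every way of shrinking the lists of these vertices to singletons, and reduce.
What survives is the disjoint union of an instance on $A$ and an instance on $C$.
Solve the two recursively, and accept if both are yes-instances in some branch.

\medskip
All replacements are equivalent, so the answer is correct.
Along any branch, Lemma~\ref{lem:clean} is applied at most $1+2\lceil\log_2 n\rceil$ times.
Hence the three steps take time $n^{\Oh(\log^2 n)}$ and make at most that many recursive calls.
No vertex ever moves between $A$ and $C$, so each of these two arcs avoids one of the four original segments.
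Thus every call has at most $n-\lfloor n/4\rfloor\leq 6n/7$ vertices.
The recursion has depth $\Oh(\log n)$, and the total time is $n^{\Oh(\log^3 n)}$.
\end{proof}

\subsection{Hardness}

\thmababhard*
\begin{proof}
Unger~\cite{Unger} showed that \col{$q$} is \NP-hard in circle graphs for every $q\geq4$.
Given a circle graph, compute a chord diagram in polynomial time~\cite{Spinrad} and cut the circle open.
The vertices become intervals $[\ell_v,r_v]$ with distinct endpoints, and two of them are adjacent exactly when they intersect and neither contains the other.
Order them by left endpoints.

Suppose that $a\prec b\prec c\prec d$ induce \abab.
The edges $ac$ and $bd$ give $\ell_c<r_a<r_c$ and $\ell_d<r_b$.
As $\ell_a<\ell_b<r_a$ and $ab$ is not an edge, we have $r_b<r_a$.
Therefore $\ell_b<\ell_c<r_b<r_c$, so $bc$ is an edge, a contradiction.
\end{proof}

\section[Excluding two nested edges]{Excluding \abba}

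We use a standard path gadget and a layout of Dujmović and Wood~\cite[Theorem~20]{DW}. We prove both for completeness.

\begin{lemma}\label{lem:path}
Let $x,u_1,\ldots,u_t,y$ be a path with $t\geq3$, and let $i\in[3]$.
There are lists for $u_1,\ldots,u_t$ such that a coloring of $x,y$ with colors from $[3]$ extends to the path if and only if $x$ and $y$ are not both colored $i$.
\end{lemma}
\begin{proof}
Put $c_0=c_t=i$, let $c_1,\ldots,c_{t-1}$ alternate between the other two colors, and set $L(u_j)=\{c_{j-1},c_j\}$.
If $x$ has color $i$, then each $u_j$ is forced to take $c_j$, so $y$ cannot have color $i$.
Conversely, color $u_1,\ldots,u_t$ by $(c_1,\ldots,c_t)$ if only $x$ has color $i$, by $(c_0,\ldots,c_{t-1})$ if only $y$ does, and by $(c_0,c_2,\ldots,c_t)$ if neither does.
\end{proof}

\begin{lemma}[\cite{DW}]\label{lem:layout}
Given a planar graph, one can find in polynomial time a subdivision of it with an \abba-free ordering.
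\end{lemma}
\begin{proof}
Compute a crossing-free straight-line drawing on a grid of polynomial size~\cite{FPP}, and shear it so that the vertices have distinct heights.
Draw a horizontal line through every vertex, and subdivide the edges where they cross these lines.
Now every edge joins two consecutive lines.
Order the vertices by height, and from left to right within a line.
If $a\prec b\prec c\prec d$ and $ad,bc$ are edges, then $a,b$ lie on one line and $c,d$ lie on the next.
But then $ad$ and $bc$ cross in the drawing, which is impossible.
\end{proof}

\thmabbahard*
\begin{proof}
\col{$3$} is \NP-hard in planar graphs~\cite{GJS}.
Given a planar graph $G$, replace each edge by three parallel paths $P_1,P_2,P_3$ with three internal vertices each.
The result is planar, so we can apply Lemma~\ref{lem:layout}, which only lengthens the paths.
Give the vertices of $G$ the list $[3]$, and give each path $P_i$ the lists from Lemma~\ref{lem:path} for color $i$.
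A coloring of $V(G)$ extends to all the paths exactly when it is a proper coloring of $G$.
\end{proof}

\end{document}
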